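\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fn}{Fn}

\title{On the resolvability of regular spaces of small extent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 54A25, 54A35; Secondary: 03E35, 03E55, 54D20}

\keywords{Resolvable space, extent, dispersion character, normal measure, supercompact cardinal, Cohen forcing}

\begin{document}

\begin{abstract}
A space is \emph{$\lambda$-resolvable} if it has $\lambda$ pairwise disjoint dense subsets. Juh\'asz, Soukup and Szentmikl\'ossy proved that a regular space is $\omega$-resolvable whenever its dispersion character $\Delta(X)$ exceeds its extent $e(X)$, and raised the problem of whether such a space must be $\Delta(X)$-resolvable. We give a consistent negative answer. Relative to a supercompact cardinal, it is consistent that there is a zero-dimensional Hausdorff space with $e(X)<\Delta(X)=|X|$ which is not even $\omega_1$-resolvable. Some variants of the example and some open problems are discussed at the end.
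\end{abstract}

\maketitle

\section{Introduction}

In \cite{H} Hewitt began the study of the ways in which a topological space can be split into dense sets. A space $X$ is \emph{$\lambda$-resolvable} if it has $\lambda$ pairwise disjoint dense subsets. Such a $\lambda$ cannot exceed the \emph{dispersion character} $\Delta(X)$, the least cardinality of a non-empty open set, and $X$ is \emph{maximally resolvable} if it is $\Delta(X)$-resolvable. Metric spaces and compact Hausdorff spaces are maximally resolvable \cite{C}, whereas there are countable regular spaces without isolated points which are not $2$-resolvable. Much later work has gone into deciding which weak forms of compactness still guarantee many disjoint dense sets.

Recall that the \emph{extent} $e(X)$ is the least infinite cardinal bounding the sizes of the closed discrete subsets of $X$. Lindel\"of spaces have countable extent. Malykhin \cite{M} asked whether a regular Lindel\"of space of uncountable dispersion character is $2$-resolvable. Pavlov \cite{P} showed that regular spaces with $\Delta(X)>e(X)^+$ are $\omega$-resolvable, and Filatova \cite{F} settled the remaining case of Malykhin's question. Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS4} improved both results by proving that every regular space with $\Delta(X)>e(X)$ is $\omega$-resolvable.

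The same authors had shown in \cite{JSS2} that a space is maximally resolvable as soon as its dispersion character exceeds its spread. In the introduction of \cite{JSS4} they pose the corresponding problem for the extent: \emph{is every regular space with $\Delta(X)>e(X)$ maximally resolvable?} We prove that, if a supercompact cardinal is consistent, then so is a negative answer. In fact our space is not $\omega_1$-resolvable, so the number of dense sets provided by the theorem of \cite{JSS4} cannot be increased at all.

The closest positive result is due to Lipin \cite{Li1}: a regular space with $|X|=\Delta(X)$ is maximally resolvable if each of its subsets of size $\mathrm{cf}(|X|)$ has a \emph{complete} accumulation point. Our example shows that ordinary accumulation points are not enough. Further positive results, for countably compact spaces, are in \cite{Li2}. The authors of \cite{JSS4} also single out the special case of their problem in which $X$ is Lindel\"of. We do not settle that case, and we return to it in the last section.

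The construction has two steps. First we build a family of sets which is rich enough to make every colouring with few colours countably valued on one of its members, and whose finite intersections satisfy a combinatorial form of small extent. Then we take a Cohen generic subset of each member and declare it clopen. Several ingredients have precedents. Cohen generic subspaces of Cantor cubes are familiar from the theory of HFD and HFC spaces of Hajnal and Juh\'asz (see \cite{J}). Resolvability of dense subspaces of Cantor cubes is controlled in \cite{JSS1} by modifying the subbasic sets. Measurable cardinals are used to prevent $\omega_1$-resolvability in \cite{JSS3}, and Soukup and Stanley \cite{SS} use them to prevent it in all ccc extensions.

We need only the basic facts about normal measures, which we now summarize. A cardinal $\mu>\omega$ is \emph{$\theta$-supercompact}, where $\theta\geq\mu$, if there is a $\mu$-complete, fine, normal ultrafilter $\mathcal{N}$ on $[\theta]^{<\mu}$. Such a $\mu$ is strongly inaccessible. We say that a property holds for \emph{almost all} $r$ if it holds on a member of $\mathcal{N}$. Fineness means that each $\zeta<\theta$ belongs to almost all $r$. Normality will be used in the following form: if $Y_s\in\mathcal{N}$ for each finite $s\subset\theta$, then
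\[
\{r: r\in Y_s \text{ for every finite } s\subset r\}\in\mathcal{N}.
\]
We also use Laver's theorem \cite{La} that a supercompact cardinal $\mu$ can be made indestructible under forcings in which every directed set of size less than $\mu$ has a lower bound.

The poset of finite partial functions from $S$ to $2$ is denoted by $\Fn(S,2)$, and \emph{club} means closed and unbounded. Our references are \cite{Ku} for forcing and \cite{Ka} for large cardinals.

\section{The main results}

We begin with the step that produces the topology, since it explains what is required of the combinatorics.

\begin{definition}
Let $\kappa$ be an uncountable regular cardinal, let $X$ be a set of size $\kappa$ and let $g:X\to\mathcal{P}(X)$. A set $H\subset X$ is \emph{transitive} if $g(x)\subset H$ for every $x\in H$. It is \emph{absorbing} if $|H|=\kappa$ and for every $B\in[H]^\kappa$ there are infinitely many $x\in H$ such that $g(x)\cap B$ is infinite.
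\end{definition}

Given subsets $H_\eta$ of $X$, for $\eta\in I$, and a finite $s\subset I$, we write $H_s=\bigcap_{\eta\in s}H_\eta$, with $H_\emptyset=X$. If $G:I\times X\to 2$ is generic for $\Fn(I\times X,2)$, we put
\[
O_\eta=\{x\in H_\eta: G(\eta,x)=1\},\qquad
O(s,u)=\bigcap_{\eta\in s}O_\eta\setminus\bigcup_{\eta\in u}O_\eta ,
\]
where $s$ and $u$ range over disjoint finite subsets of $I$. The sets $O(s,u)$ are a clopen base for a topology on $X$, which we call the \emph{generic topology}.

\begin{lemma}\label{cohen}
Suppose that each $H_\eta$ is transitive, that each $H_s$ is absorbing, and that $H_\eta=X$ for infinitely many $\eta$. Then, in $V[G]$, the generic topology is Hausdorff, each $O(s,u)$ has size $\kappa$, and every subset of $X$ of size $\kappa$ has an accumulation point.
\end{lemma}

\begin{proof}
The forcing is ccc, so it preserves cardinals. By genericity, any two points are separated by some $O_\eta$ with $H_\eta=X$. Also, $O(s,u)$ meets every infinite subset of $H_s$ that lies in $V$. Since $H_s$ splits in $V$ into $\kappa$ infinite sets, $|O(s,u)|=\kappa$.

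Suppose that $p$ forces $\dot B$ to be a subset of $X$ of size $\kappa$. Working in $V$, choose $Y\in[X]^\kappa$ and, for $y\in Y$, a condition $p_y\leq p$ forcing $y\in\dot B$. Let $u_y=\{\eta:(\eta,y)\in\dom p_y\}$. After shrinking $Y$ we may assume that:
\begin{enumerate}
\item the domains of the $p_y$ form a $\Delta$-system, and all $p_y$ have the same restriction $p^*$ to its root;
\item the sets $u_y$ form a $\Delta$-system with root $u$;
\item the set $s=\{\eta\in u: y\in H_\eta \text{ and } p_y(\eta,y)=1\}$ does not depend on $y$.
\end{enumerate}
Thus $p^*\leq p$, $Y\subset H_s$, and $p_y$ forces $y\in O(s,u\setminus s)$.

As $H_s$ is absorbing, there is $x\in H_s$, not mentioned in $p^*$, such that $g(x)\cap Y$ is infinite. Extend $p^*$ to $q$ by setting $q(\eta,x)=1$ for $\eta\in s$ and $q(\eta,x)=0$ for $\eta\in u\setminus s$. Then $q$ forces $x\in O(s,u\setminus s)$. We show that $q$ forces $x$ to be an accumulation point of $\dot B$.

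Let $q'\leq q$ force $x\in O(s',u')$. Then $s'\cap u\subset s$ and $u'\cap s=\emptyset$. Moreover $x\in H_{s'}$, so $g(x)\subset H_{s'}$ by transitivity. All but finitely many $y\in Y$ are different from $x$, are not mentioned in $q'$, and satisfy
\[
\dom(p_y\setminus p^*)\cap\dom q'=\emptyset,\qquad (u_y\setminus u)\cap(s'\cup u')=\emptyset .
\]
Pick such a $y$ in $g(x)$. Then $q'\cup p_y$ is a condition, and it is undefined at $(\eta,y)$ for all $\eta\in(s'\cup u')\setminus u$. Give $(\eta,y)$ the value $1$ for $\eta\in s'\setminus u$ and the value $0$ for $\eta\in u'\setminus u$. Since $y\in H_{s'}$, the resulting condition forces $y\in\dot B\cap O(s',u')$.
\end{proof}

The sets $H_\eta$ will be constructed from the following hypothesis.

\begin{definition}
Let $\kappa=\mu^+$ and $\theta=\kappa^+$. We denote by $(*)_\mu$ the conjunction of these statements:
\begin{enumerate}
\item $\mu$ is $\theta$-supercompact;
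\item $2^\kappa=\theta$;
\item there are functions $f_\zeta:\kappa\to\mu$, for $\zeta<\theta$, any two of which agree only on a bounded subset of $\kappa$.
\end{enumerate}
\end{definition}

The third clause is known as the transversal hypothesis for $\kappa$, and the forcing which produces it is standard.

\begin{lemma}\label{consistent}
If $\mu$ is supercompact, then $(*)_\mu$ holds in some forcing extension.
\end{lemma}

\begin{proof}
Make $\mu$ indestructible. Then add a Cohen subset of $\mu^+$, and afterwards a Cohen subset of the $\mu^{++}$ of the resulting model. Now $2^\mu=\kappa$ and $2^\kappa=\theta$.

Let $\mathbb{Q}$ consist of the functions $p:d_p\times\beta_p\to\mu$, where $\emptyset\neq d_p\in[\theta]^{\leq\mu}$ and $0<\beta_p<\kappa$. Put $q\leq p$ if $q\supset p$ and $q(\cdot,\alpha)$ is injective on $d_p$ whenever $\beta_p\leq\alpha<\beta_q$. The union of a directed set of at most $\mu$ conditions is a lower bound for it. Two conditions with the same $\beta_p$ which agree on their common domain are compatible, so $\mathbb{Q}$ is $\theta$-cc by $\kappa^\mu=\kappa$ and the $\Delta$-system lemma. Hence $\mathbb{Q}$ preserves cardinals. As $|\mathbb{Q}|=\theta=\theta^\kappa$, it also preserves $2^\kappa=\theta$. The union of the generic filter is a function $f:\theta\times\kappa\to\mu$, and the functions $f_\zeta=f(\zeta,\cdot)$ satisfy (3). Finally, Laver's theorem applies to the three-step iteration, so $\mu$ remains supercompact.
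\end{proof}

For the rest of this section we assume $(*)_\mu$, and we fix a normal measure $\mathcal{N}$ on $[\theta]^{<\mu}$ and functions $f_\zeta$ witnessing it. All clubs are subsets of $\kappa$.

Let $X_0=\emptyset$. Let $X_{n+1}$ be the set of all quadruples
\[
x=(n+1,\ell(x),t(x),g(x))
\]
such that $\ell(x)<\kappa$, $t(x)\in[\mu]^{<\mu}$, $g(x)\in[X_n]^{<\mu}$, and $\ell(y)<\ell(x)$ for all $y\in g(x)$. Put $X=\bigcup_{n<\omega}X_n$. We call $\ell(x)$ the \emph{height} of $x$. Since $\mu^{<\mu}=\mu$, induction on $n$ shows that for each $\beta<\kappa$ at most $\mu$ points have height below $\beta$. Hence $|X|=\kappa$, and we can fix an enumeration $\{A_\zeta:\zeta<\theta\}$ of $\mathcal{P}(X)$ in which every set occurs $\theta$ times.

Transitive and absorbing sets are understood with respect to this $g$. The set $X$ is absorbing, because every countable subset of $X_n$ equals $g(x)$ for $\kappa$ many $x$. Each $A\subset X$ has a largest transitive subset $\core(A)$, and $x\in\core(A)$ if and only if $x\in A$ and $g(x)\subset\core(A)$.

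For $r\in[\theta]^{<\mu}$, call $x$ an \emph{$r$-point} if $t(x)=\{f_\zeta(\ell(x)):\zeta\in r\}$. For $\zeta<\theta$, let $L_\zeta=\{x\in X: f_\zeta(\ell(x))\in t(x)\}$. The coordinate $t(x)$ serves only to provide the following fact, which is immediate from the choice of the $f_\zeta$.
\begin{itemize}
\item[(L)] If $\zeta\in r$, then every $r$-point lies in $L_\zeta$. If $\zeta\notin r$, then the heights of the $r$-points in $L_\zeta$ are bounded in $\kappa$.
\end{itemize}

We are going to associate with almost every $r$ sets $\sigma^n_r\subset a^n_r\subset X_n$, for $n<\omega$. Given such sets, and given $A\subset X$ and $C\subset\kappa$, put $K^0_r(A,C)=\emptyset$. Let $K^{n+1}_r(A,C)$ consist of the points of $A\cap X_{n+1}$ together with all $r$-points $x\in a^{n+1}_r$ such that
\[
\ell(x)\in C\quad\text{and}\quad g(x)\subset\sigma^n_r\cup K^n_r(A,C).
\]
The set $K^n_r(A,C)$ increases with $A$ and $C$, and it is contained in $(A\cap X_n)\cup a^n_r$. Besides $r$ and $C$, its definition involves only $A\cap X_k$ and $a^k_r$ for $k\leq n$, and $\sigma^k_r$ for $k<n$.

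We shall also define ultrafilters $\mathcal{U}_n$ on $X_n$, for $n\geq1$. A set $A\subset X$ will be called \emph{large} if $A\cap X_n\in\mathcal{U}_n$ for all $n\geq 1$.

\begin{lemma}\label{ultra}
There are $\mu$-complete ultrafilters $\mathcal{U}_n$ on $X_n$ $(n\geq1)$, a set $Z\in\mathcal{N}$ and, for each $r\in Z$, sets $a^n_r\subset X_n$ and $\sigma^n_r\in[a^n_r]^{<\mu}$ $(n<\omega)$, a large set $F_r$ and a club $C_r$, with the following properties.
\begin{enumerate}
\item Let $n\geq1$. Then $a^n_r\in\mathcal{U}_n$ for all $r\in Z$, and a subset of $X_n$ belongs to $\mathcal{U}_n$ if and only if it contains $a^n_r$ for almost all $r$.
\item Let $r\in Z$, $n<\omega$ and $m\in[K^n_r(F_r,C_r)]^{<\mu}$. For every large $A$ and every club $C$ there is an $r$-point $x\in a^{n+1}_r$ such that $\ell(x)\in C$ and
\[
m\subset g(x)\subset\sigma^n_r\cup m\cup K^n_r(A,C).
\]
\end{enumerate}
\end{lemma}

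\begin{proof}
We proceed by recursion on $n$, starting with $Z_0=[\theta]^{<\mu}$ and $a^0_r=\emptyset$. Suppose that we have $Z_n\in\mathcal{N}$ and $\mathcal{U}_1,\dots,\mathcal{U}_n$, and that for $r\in Z_n$ we have $a^k_r\in\mathcal{U}_k$ for $1\leq k\leq n$ and $\sigma^k_r$ for $k<n$. Then $K^n_r$ is defined. Call a pair $(A,C)$ \emph{admissible} if $C$ is a club and $A\cap X_k\in\mathcal{U}_k$ for $1\leq k\leq n$. The coordinatewise intersection of fewer than $\mu$ admissible pairs is admissible.

Fix $r\in Z_n$. Declare two points of $X_{n+1}$ equivalent if they belong to the same sets $A_\zeta$ with $\zeta\in r$, and call the equivalence classes \emph{$r$-cells}. There are at most $2^{|r|}<\mu$ of them.

\medskip
\noindent {\bf Claim.} There are an $r$-cell $a$, a set $\sigma\in[a^n_r]^{<\mu}$ and an admissible pair $(F,Q)$ with the following property. For every $m\in[K^n_r(F,Q)]^{<\mu}$ and every admissible $(A,C)$, some $r$-point $x\in a$ satisfies $\ell(x)\in C$ and $m\subset g(x)\subset\sigma\cup m\cup K^n_r(A,C)$.

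\begin{proof}[Proof of Claim]
Assume otherwise, and list the $r$-cells as $\{b_i:i<\chi\}$, where $\chi<\mu$. We choose $m_i\in[a^n_r]^{<\mu}$ and admissible pairs $(B_i,Q_i)$ by recursion on $i<\chi$. At step $i$, put
\[
\tau_i=\bigcup_{j<i}m_j,\qquad
B^*_i=\Bigl(\bigcup_{k\leq n}a^k_r\Bigr)\cap\bigcap_{j<i}B_j,\qquad
Q^*_i=\kappa\cap\bigcap_{j<i}Q_j .
\]
The pair $(B^*_i,Q^*_i)$ is admissible and $K^n_r(B^*_i,Q^*_i)\subset a^n_r$. By assumption, $b_i$, $\tau_i$ and $(B^*_i,Q^*_i)$ do not satisfy the Claim. So there are $m_i\in[K^n_r(B^*_i,Q^*_i)]^{<\mu}$ and an admissible $(B_i,Q_i)$ such that no $r$-point $x\in b_i$ with $\ell(x)\in Q_i$ satisfies
\begin{equation}\label{fail}
m_i\subset g(x)\subset\tau_i\cup m_i\cup K^n_r(B_i,Q_i).
\end{equation}

The set $\bigcup_{i<\chi}m_i$ has size less than $\mu$. Hence there is an $r$-point $x\in X_{n+1}$ with $g(x)=\bigcup_{i<\chi}m_i$ and $\ell(x)\in\bigcap_{i<\chi}Q_i$. It lies in some cell $b_i$. For $j>i$ we have $m_j\subset K^n_r(B^*_j,Q^*_j)\subset K^n_r(B_i,Q_i)$. Thus $x$ satisfies \eqref{fail}, a contradiction.
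\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

Let $a^{n+1}_r$, $\sigma^n_r$ and $(F^n_r,C^n_r)$ be given by the Claim, and put
\[
\mathcal{U}_{n+1}=\{A\subset X_{n+1}: a^{n+1}_r\subset A\text{ for almost all } r\}.
\]
This is a proper $\mu$-complete filter. If $\zeta\in r$, then $a^{n+1}_r$ is contained in $A_\zeta$ or disjoint from it, so $\mathcal{U}_{n+1}$ is an ultrafilter by fineness. For $\zeta<\theta$, let $A'_\zeta$ be whichever of $X_{n+1}\cap A_\zeta$ and $X_{n+1}\setminus A_\zeta$ belongs to $\mathcal{U}_{n+1}$. By normality,
\[
Z_{n+1}=\{r\in Z_n: a^{n+1}_r\subset A'_\zeta\text{ for all }\zeta\in r\}\in\mathcal{N}.
\]
For $r\in Z_{n+1}$ the cell $a^{n+1}_r$ equals $X_{n+1}\cap\bigcap_{\zeta\in r}A'_\zeta$, and therefore belongs to $\mathcal{U}_{n+1}$. This completes the recursion.

Finally, let
\[
Z=\bigcap_{n<\omega}Z_n,\qquad
F_r=\bigcap_{n<\omega}\Bigl(F^n_r\cup\bigcup_{k>n}X_k\Bigr),\qquad
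C_r=\bigcap_{n<\omega}C^n_r .
\]
Then $F_r$ is large and $K^n_r(F_r,C_r)\subset K^n_r(F^n_r,C^n_r)$, which gives (2).
\end{proof}

Fix the objects provided by Lemma \ref{ultra}. For $r\in Z$ write
\[
a_r=\bigcup_{n<\omega}a^n_r,\qquad \sigma_r=\bigcup_{n<\omega}\sigma^n_r,\qquad E_r=\bigcup_{n<\omega}K^n_r(F_r,C_r).
\]
The large sets form a $\mu$-complete filter, and a set is large exactly when it contains $a_r$ for almost all $r$. Each $a_r$ is large, and so is each $E_r$, because $F_r\subset E_r$.

\begin{lemma}\label{large} Let $A\subset X$.
\begin{enumerate}
\item Suppose that for almost all $r$ there is a club $C$ such that $A$ contains every $r$-point of $a_r$ with height in $C$. Then $A$ is large.
\item Every $L_\zeta$ is large, and every large set has size $\kappa$.
\item If $A$ is large, then so is $\core(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{ultra}(2) with $m=\emptyset$, the set $a^{n+1}_r$ contains $r$-points with height in any given club. So it meets $A$ for almost all $r$, and hence $X_{n+1}\setminus A\notin\mathcal{U}_{n+1}$.

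(2) Apply (1) to $L_\zeta$, using (L), and to the sets $\{x:\ell(x)>\beta\}$ for $\beta<\kappa$.

(3) We prove by induction on $n$ that $a^n_r\subset\core(A)$ for almost all $r$. This is trivial for $n=0$. If it holds for $n$, then almost all $r$ satisfy both $a^n_r\subset\core(A)$ and $a^{n+1}_r\subset A$. For such an $r$, Lemma \ref{ultra}(2) gives $x\in a^{n+1}_r$ with
\[
g(x)\subset\sigma^n_r\cup K^n_r(a_r,\kappa)\subset a^n_r\subset\core(A).
\]
So $x\in\core(A)$. As in (1), it follows that $\core(A)\cap X_{n+1}\in\mathcal{U}_{n+1}$, which is the statement for $n+1$.
\end{proof}

The next theorem is the heart of the construction. We shall arrange that each finite intersection of the sets $H_\eta$ is contained in some $E_r$, up to $\mu$ many points, and that it contains the $r$-points which Lemma \ref{ultra}(2) supplies for that $r$.

\begin{theorem}\label{family}
There are large transitive sets $H_\eta$, for $\eta<\theta$, such that $H_s$ is absorbing for every finite $s\subset\theta$, and $H_\eta\subset A_\eta$ whenever $A_\eta$ is large.
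\end{theorem}

\begin{proof}
We define $H_\eta$ by recursion, with the additional requirement $H_\eta\subset L_\eta$. Suppose that $H_\zeta$ has been defined for all $\zeta<\eta$. Since $X$ is absorbing, it is enough to make $H_s\cap H_\eta$ absorbing for each finite $s\subset\eta$.

Let $D^*=L_\eta\cap A_\eta$ if $A_\eta$ is large, and $D^*=L_\eta$ otherwise. As $|\eta|\leq\kappa$, we can list $[\eta]^{<\omega}$ as $\{s_\gamma:\gamma<\kappa\}$, allowing repetitions. By recursion on $\gamma<\kappa$ we shall choose $r_\gamma\in Z$ and an ordinal $\beta_\gamma$ with $\gamma<\beta_\gamma<\kappa$. These choices determine the sets
\begin{align*}
S_\gamma&=\{s\in[\eta]^{<\omega}: s\subset r_\gamma\text{ and } s\not\subset r_\delta\text{ for all }\delta<\gamma\},\\
D_\gamma&=\{x:\ell(x)<\beta_\gamma\}\cup\Bigl(X\setminus\bigcup_{s\in S_\gamma}H_s\Bigr)\cup E_{r_\gamma}.
\end{align*}
The families $S_\gamma$ are pairwise disjoint and have size less than $\mu$. For $\gamma\leq\kappa$ put $D_{<\gamma}=D^*\cap\bigcap_{\delta<\gamma}D_\delta$.

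\medskip
\noindent {\bf Claim 1.} Let $\gamma\leq\kappa$. If $r_\delta$ and $\beta_\delta$ have been chosen for all $\delta<\gamma$, then $D_{<\gamma}$ is large.

\begin{proof}[Proof of Claim 1]
The sets $D^*$ and $E_{r_\delta}$ are large, and a finite set belongs to at most one $S_\delta$. By normality, almost all $r$ therefore satisfy $a_r\subset D^*$ and
\begin{equation}\label{closed}
a_r\subset E_{r_\delta}\quad\text{whenever }\delta<\gamma\text{ and } S_\delta\cap[r]^{<\omega}\neq\emptyset .
\end{equation}
Fix such an $r$. If $\delta<\gamma$ and $S_\delta\cap[r]^{<\omega}=\emptyset$, then each $H_s$ with $s\in S_\delta$ is contained in some $L_\zeta$ with $\zeta\notin r$. By (L), there is $h(\delta)<\kappa$ such that $\bigcup_{s\in S_\delta}H_s$ contains no $r$-point of height at least $h(\delta)$. For the other $\delta<\gamma$ let $h(\delta)=0$. The set
\[
C=\{\alpha<\kappa: h(\delta)\leq\alpha\text{ for all }\delta<\min(\alpha,\gamma)\}
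\]
is a club.

Let $x\in a_r$ be an $r$-point with $\ell(x)\in C$, and let $\delta<\gamma$. If $\delta\geq\ell(x)$, then $\ell(x)<\beta_\delta$. If $\delta<\ell(x)$, then either $x\in E_{r_\delta}$ by \eqref{closed}, or $x\notin\bigcup_{s\in S_\delta}H_s$ because $h(\delta)\leq\ell(x)$. In every case $x\in D_\delta$. So $x\in D_{<\gamma}$, and Lemma \ref{large}(1) applies.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

We now carry out step $\gamma<\kappa$. The set $\core(D_{<\gamma})$ is large by Claim 1 and Lemma \ref{large}(3), and so is each $H_\zeta$ with $\zeta<\eta$. By fineness and normality there is $r_\gamma\in Z$ such that:
\begin{itemize}
\item[(a)] $s_\gamma\subset r_\gamma$;
\item[(b)] $a_{r_\gamma}\subset\core(D_{<\gamma})$, and $a_{r_\gamma}\subset H_\zeta$ for all $\zeta\in r_\gamma\cap\eta$.
\end{itemize}
Next choose $\beta_\gamma$, with $\gamma<\beta_\gamma<\kappa$, so large that:
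\begin{itemize}
\item[(c)] all points of $\bigcup_{\delta\leq\gamma}\sigma_{r_\delta}$ have height less than $\beta_\gamma$;
\item[(d)] if $\delta<\gamma$ and $s\in S_\gamma$, then all $r_\delta$-points of $H_s$ have height less than $\beta_\gamma$.
\end{itemize}
This is possible. Condition (c) concerns at most $\mu$ points. Condition (d) concerns at most $\mu$ pairs $(\delta,s)$, and for each of them $s\not\subset r_\delta$, so (L) provides a bound.

When the recursion is finished, let $H_\eta=\core(D_{<\kappa})$. This is a transitive subset of $D^*$, and it is large by Claim 1 and Lemma \ref{large}(3).

Fix a finite $s\subset\eta$ and put $H=H_s\cap H_\eta$. By (a) there is $\gamma$ with $s\in S_\gamma$. Write $r=r_\gamma$.

\medskip
\noindent {\bf Claim 2.} Let $x\in a_r$ be an $r$-point with $\ell(x)\in C_r$ and $g(x)\subset\sigma_r\cup(H\cap E_r)$. Then $x\in H\cap E_r$.

\begin{proof}[Proof of Claim 2]
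We first check that $\sigma_r\subset H_\eta$. Let $T$ be the least transitive set containing $\sigma_r$. Since $\sigma_r\subset a_r$, (b) gives $T\subset D_{<\gamma}$. Heights decrease when we pass from a point $y$ to the members of $g(y)$. So by (c), for every $\delta\geq\gamma$, all points of $T$ have height less than $\beta_\delta$, and hence $T\subset D_\delta$. Thus $T\subset\core(D_{<\kappa})=H_\eta$. In particular $g(x)\subset H_\eta$.

Let $x\in X_{n+1}$. Then $g(x)\subset\sigma^n_r\cup K^n_r(F_r,C_r)$, so
\[
x\in K^{n+1}_r(F_r,C_r)\subset E_r\subset D_\gamma .
\]
By (b) we have $x\in H_s\cap D_{<\gamma}$. For $\delta>\gamma$, condition (d) at step $\delta$ shows that every $r$-point belongs to $D_\delta$. Therefore $x\in D_{<\kappa}$. Together with $g(x)\subset H_\eta$, this gives $x\in H_\eta$.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

The set $A=H\cap F_r$ is large and is contained in $H\cap E_r$. By Claim 2 and induction on $n$,
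\begin{equation}\label{inside}
K^n_r(A,C_r)\subset H\cap E_r\quad\text{for all } n<\omega .
\end{equation}

We can now see that $H$ is absorbing. It is large, so $|H|=\kappa$. Let $B\in[H]^\kappa$. Since $H\subset H_s\cap D_\gamma$ and $s\in S_\gamma$, all points of $H\setminus E_r$ have height less than $\beta_\gamma$. There are at most $\mu$ such points. So for some $n$ there is a countably infinite set $m\subset B\cap K^n_r(F_r,C_r)$. For any $\beta<\kappa$, apply Lemma \ref{ultra}(2) to $m$, $A$ and the club $C_r\setminus\beta$. In view of \eqref{inside}, we obtain an $r$-point $x\in a_r$ with $\ell(x)\in C_r\setminus\beta$ and
\[
m\subset g(x)\subset\sigma_r\cup(H\cap E_r).
\]
By Claim 2, $x\in H$. Since $\beta$ was arbitrary, there are infinitely many $x\in H$ for which $g(x)\cap B$ is infinite.
\end{proof}

\begin{theorem}\label{main}
Assume $(*)_\mu$. After adding $\mu^{++}$ Cohen reals, there is a zero-dimensional Hausdorff space $X$ such that:
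\begin{enumerate}
\item $e(X)\leq\mu$ and $|X|=\Delta(X)=\mu^+$;
\item every function from $X$ to a cardinal $\lambda<\mu$ takes only countably many values on some non-empty open set;
\item every pairwise disjoint family of somewhere dense subsets of $X$ is countable.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the sets $H_\eta$, $\eta<\theta$, of Theorem \ref{family}, and put $H_{\theta+k}=X$ for $k<\omega$. Let $I=\theta+\omega$, let $G$ be generic for $\Fn(I\times X,2)$, and give $X$ the generic topology. By Lemma \ref{cohen} this is a zero-dimensional Hausdorff space satisfying (1).

Let $c:X\to\lambda$ belong to $V[G]$, where $\lambda<\mu$. By the ccc there is in $V$ a function $\Phi:X\to[\lambda]^{\leq\omega}$ with $c(x)\in\Phi(x)$ for all $x$. In $V$ we have $\lambda^\omega<\mu$, so for each $n\geq1$ the function $\Phi$ is constant on a member of $\mathcal{U}_n$. The union of these members is a large set $A\in V$, and $c[A]$ is countable. If $A_\eta=A$, then $O_\eta\subset H_\eta\subset A$. Hence $c[O_\eta]$ is countable for $\theta$ many $\eta$. This proves (2).

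Suppose that the sets $Y_i$, for $i<\omega_1$, are pairwise disjoint and somewhere dense, say $O(s_i,u_i)\subset\overline{Y_i}$. Let $c:X\to\omega_1$ take the value $i$ on $Y_i$. By the previous paragraph there is $\eta\notin\bigcup_{i<\omega_1}u_i$ such that $c[O_\eta]$ is countable. But for each $i$, the non-empty open set $O(s_i\cup\{\eta\},u_i)$ lies in $O_\eta\cap\overline{Y_i}$. So $O_\eta$ meets every $Y_i$, a contradiction.
\end{proof}

Lemma \ref{consistent} and Theorem \ref{main} together answer the problem from \cite{JSS4}.

\begin{corollary}\label{answer}
If the existence of a supercompact cardinal is consistent with ZFC, then so is the existence of a Tychonoff space $X$ with $\Delta(X)>e(X)$ which is not $\omega_1$-resolvable, and hence not maximally resolvable.
\end{corollary}

\begin{question}
Can the supercompact cardinal in Corollary \ref{answer} be replaced by a measurable one?
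\end{question}

\section{Odds and ends}

In this section we work in the extension of Theorem \ref{main}, and $X$ is the space constructed there. In that model $\mathfrak{c}=\theta$.

\begin{proposition} {\ }
\begin{enumerate}
\item $X$ is homeomorphic to a dense subspace of $2^{\mathfrak{c}}$, so it is ccc.
\item $X$ admits a continuous injection into the Cantor set.
\item Some non-empty clopen subspace of $X$ has no non-empty $\omega_1$-resolvable subspace.
\end{enumerate}
\end{proposition}

\begin{proof}
The characteristic functions of the sets $O_\eta$ embed $X$ into $2^I$. The image is dense because no $O(s,u)$ is empty, which proves (1). The sets $O_{\theta+k}$, $k<\omega$, already separate points, which proves (2). For (3) we use El'kin's theorem (see \cite{JSS4}, Theorem 2.1): a space is $\lambda$-resolvable if each of its non-empty open sets contains a non-empty $\lambda$-resolvable subspace. As $X$ is not $\omega_1$-resolvable, some $O(s,u)$ is as required.
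\end{proof}

The point at which resolvability stops can be prescribed.

\begin{example}
For every infinite cardinal $\lambda<\mu$ there is a zero-dimensional Hausdorff space, of extent at most $\mu$ and dispersion character $\mu^+$, which is $\lambda$-resolvable but not $\lambda^+$-resolvable.
\end{example}

\begin{proof}
Let $Y$ be the subspace of $2^\lambda$ consisting of the points with finite support. Its cardinality, weight and dispersion character all equal $\lambda$. Choosing distinct points for the pairs consisting of a basic open set and an ordinal below $\lambda$, we see that $Y$ is $\lambda$-resolvable. Hence so is $X\times Y$, and clearly $\Delta(X\times Y)=\mu^+$. A subset of $X\times Y$ of size $\mu^+$ has $\mu^+$ points in some $X\times\{y\}$, so it has an accumulation point.

Let $c:X\times Y\to\lambda^+$, and define $d:X\to\lambda^+$ by $d(x)=\sup_{y\in Y}c(x,y)$. Since $\mu$ is a limit cardinal, $\lambda^+<\mu$. By Theorem \ref{main}(2), $d$ is bounded below $\lambda^+$ on a non-empty open set $O$. Then $c$ omits a value on $O\times Y$. Hence $X\times Y$ is not $\lambda^+$-resolvable.
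\end{proof}

Soukup and Stanley \cite{SS} call a space \emph{monotonically $\omega_1$-resolvable} if it carries a function into $\omega_1$ that is unbounded on every non-empty open set. They prove that this is equivalent to being $\omega_1$-resolvable in some ccc extension. By Theorem \ref{main}(2), no further ccc forcing makes $X$ $\omega_1$-resolvable. They also prove that every ccc space $Y$ with $\omega_1\leq\Delta(Y)\leq|Y|<\aleph_\omega$ is monotonically $\omega_1$-resolvable. So a counterexample of size less than $\aleph_\omega$ could not share all the properties of $X$.

\begin{question}
Is it consistent that some regular space $Y$ with $e(Y)<\Delta(Y)$ and $|Y|<\aleph_\omega$ is not maximally resolvable?
\end{question}

The proof of Theorem \ref{family} controls each finite intersection only outside a set of size $\mu$. For that reason it gives no better bound on the extent than the predecessor of the dispersion character.

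\begin{question}
Is it consistent that some regular space $Y$ with $e(Y)^+<\Delta(Y)$, or with $e(Y)=\omega<\Delta(Y)$, is not $\omega_1$-resolvable?
\end{question}

By the theorem of Lipin quoted in the introduction, $X$ has a subset of size $\mu^+$ with no complete accumulation point, so $X$ is not Lindel\"of. As noted in \cite{Li1}, the same theorem reduces the Lindel\"of case of the problem to spaces whose cardinality has countable cofinality. Our construction says nothing about those.

\begin{question}[\cite{JSS4}]
Is it provable in ZFC that every regular Lindel\"of space of uncountable dispersion character is maximally resolvable?
\end{question}

\end{document}
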